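\documentclass[12pt]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{enumitem}
\setlist[enumerate,1]{label={\textup{(\roman*)}}}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{bigtheorem}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem*{convention}{Convention}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\OO}{\mathcal O}
\newcommand{\OK}{\mathcal O_K}
\newcommand{\OF}{\mathcal O_F}
\let\phi\varphi
\let\epsilon\varepsilon
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Gal}{Gal}

\title[Extending Siegel's theorem on sums of squares]{Extending Siegel's theorem on sums of squares to relative Galois extensions}
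\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11E12, 11E25, 11R27, 11R80}
\keywords{Universal quadratic form, lifting problem, criterion set, indecomposable, totally real number field}

\begin{document}

\begin{abstract}
By a theorem of Siegel, $\Q(\sqrt5)$ is the only totally real number field other than $\Q$ over which a diagonal quadratic form with rational coefficients can be universal. We replace $\Q$ by an arbitrary totally real field $F$ of narrow class number $1$ and prove that $\Q(\sqrt5)/\Q$ is the only non-trivial totally real Galois extension $K/F$ such that a diagonal form over $F$ is universal over $K$. No bound on either degree is assumed. For every $F$ with units of all signatures, we also show that the totally positive integers of $F$ are never a universality criterion set for a proper Galois extension, which answers a question of Kala, Kr\'asensk\'y and Romeo for these extensions. The proofs study the minimal vectors of a relative trace twisted by a unit.
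\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

Lagrange's four-square theorem rarely survives an enlargement of the ground field. Call a totally positive definite quadratic form over the ring of integers $\OK$ of a totally real number field $K$ \emph{universal} if it represents all of $\OK^+$, the set of totally positive integers. Maass \cite{maass} found that three squares are universal over $\Q(\sqrt5)$. Siegel \cite{siegel} then proved that in every totally real field apart from $\Q$ and $\Q(\sqrt5)$, some totally positive integer is not a sum of any number of integral squares. Equivalently, no diagonal form with coefficients in $\Z$ is universal over such a field.

The \emph{lifting problem} asks more generally for the extensions $K/F$ such that a form with coefficients in $\OF$ is universal over $K$. Kala and Yatsyna studied it first for $F=\Q$ \cite{ky-lifting} and then over other base fields \cite{ky-weak}. Kala, Kim and Lee \cite{kkl} proved that for a fixed $F$, there are only finitely many such $K$ of each degree, and they obtained explicit classifications for certain quadratic extensions. These finiteness results leave room for new exceptions whenever the base field or the degree changes.

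A related question concerns analogues of the $15$-theorem. A subset of $\OK^+$ is a \emph{universality criterion set} for $K$ if every totally positive definite classical form over $\OK$ that represents it is universal. Kala, Kr\'asensk\'y and Romeo \cite[Section 6]{kkr} asked whether $\OF^+$ can be such a set for a field $K\supsetneq F$, and they deduced from Siegel's theorem that it cannot for $F=\Q$ and $F=\Q(\sqrt5)$. Kramer and Kr\'asensk\'y \cite{kk} treated many extensions of $\Q(\sqrt2)$. Recently, Kala, Kominers, Oller and Yatsyna \cite{kkoy} proved that only $\Q(\sqrt2)$, $\Q(\sqrt3)$ and $\Q(\sqrt5)$ have a universal classical ternary form. This gives a negative answer for all extensions of these three fields and, as far as we know, they and $\Q$ are the only base fields for which the question has been decided.

\bigskip

The aim of this article is to prove a version of Siegel's theorem that is uniform in the base field. It is worth recalling the two ideas that we borrow from his proof. If sums of squares are universal, then every additively indecomposable element is a square, and repeated extraction of square roots shows that it is a unit (see also \cite{kkk, ky-lifting} for later uses of this descent). A contradiction is then sought among elements of small trace, with the help of totally positive expressions such as $\eta^2-\eta+1$.

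The first idea carries over to any base field $F$ with units of all signatures, and it shows that each indecomposable of $K$ is a unit times an element of $F$. We do this in Section~\ref{sec:descent}. The second idea does not carry over directly, because $F$ may have a great number of indecomposables, of large norms, and we know nothing about them. In Section~\ref{sec:twisted}, we remove their influence by minimizing the \emph{norm} of a \emph{relative} trace, which forces the minimal vectors to be units. We twist the trace by a unit of relative norm $1$ chosen so that the minimal vectors come in non-trivial orbits. An edge of their convex hull then yields a value of $\eta^2-\eta+1$ whose norm is so small that $\eta$ can be identified. This leaves only $K=F(\sqrt5)$, which we treat in Section~\ref{sec:five} using Hilbert reciprocity. Criterion sets are the subject of Section~\ref{sec:criterion}. Theorems~\ref{thm:lifting} and \ref{thm:criterion} together give the following:

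\begin{bigtheorem}
Let $K/F$ be a non-trivial Galois extension of totally real number fields, and suppose that $F$ has units of all signatures.
\begin{enumerate}
\item If a diagonal form with coefficients in $\OF$ is universal over $K$, then $K=F(\sqrt5)$. If moreover $F$ has class number $1$ or $5$ is unramified in $F$, then $F=\Q$.
\item The set $\OF^+$ is not a universality criterion set for $K$.
\end{enumerate}
\end{bigtheorem}

Thus among all Galois extensions of all fields of narrow class number $1$, the example of Maass is the only one. The word ``diagonal'' cannot be omitted from (i), since $\Q(\sqrt2,\sqrt5)$ has a universal form with coefficients in $\Z[\sqrt2]$ by \cite{kkl}. We do not settle either problem in full generality. For extensions that are not Galois, we prove only the necessary conditions in Proposition~\ref{prp:dyadic}, Corollary~\ref{cor:automorphisms} and Theorem~\ref{thm:criterion}, and we say nothing about base fields that lack units of some signature.

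\section{Preliminaries}

This section fixes notation and collects three lemmata. All number fields are totally real. We refer to the survey \cite{kala-survey} for background, including the standard fact that every such field has a universal diagonal form. We write $\langle a_1,\dots,a_n\rangle$ for the form $a_1x_1^2+\dots+a_nx_n^2$.

\subsection{Norms, traces, signatures}

Let $K$ have degree $d$, real embeddings $\sigma_1,\dots,\sigma_d$ and unit group $U_K$. We write $\alpha\succ0$ if $\alpha$ is totally positive. The normalized norm and trace
\[
\nu(\alpha):=|\Nm_{K/\Q}(\alpha)|^{1/d},\qquad \tr(\alpha):=\tfrac1d\Tr_{K/\Q}(\alpha)
\]
do not depend on the field containing $\alpha$. Every non-zero algebraic integer has $\nu\geq1$. For $\alpha,\beta\succ0$, the AM--GM inequality gives
\[
\nu(\alpha)\leq\tr(\alpha)\qquad\text{and}\qquad \nu(\alpha+\beta)\geq\nu(\alpha)+\nu(\beta),
\]
with equality in the former only for $\alpha\in\Q$.

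A \emph{positive functional} on $K$ is a map $\ell=\sum_i y_i\sigma_i\colon K\to\R$ with all $y_i>0$. Only finitely many $\alpha\in\OK^+$ have $\ell(\alpha)$ below a given bound.

Both $U_K/U_K^2$ and the group of signatures $\{\pm1\}^d$ have order $2^d$. Hence $K$ has units of all signatures if and only if all its totally positive units are squares. This holds, for example, when $K$ has narrow class number $1$. The property passes to subfields, because the relative norm of a unit that is negative in exactly one embedding is negative in exactly the restriction of that embedding.

\begin{lemma}\label{lem:reciprocity}
Suppose that $K$ has units of all signatures. If $\epsilon\in U_K$ is a square modulo $8\OK$, then $\epsilon\succ0$.
\end{lemma}
\begin{proof}
Fix a real place and a unit $\theta$ that is negative at this place only. The Hilbert symbol $(\epsilon,\theta)$ is trivial at the other real places. It is trivial at non-dyadic primes, since both entries are units, and at dyadic primes, since $\epsilon$ is a square there by the local square theorem \cite[63:1]{omeara}. By Hilbert reciprocity \cite[71:18]{omeara}, it is trivial at the fixed place as well, so $\epsilon$ is positive there.
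\end{proof}

\subsection{Indecomposables}

It will be convenient to allow all signatures.

\begin{defn}
A non-zero $t\in\OK$ is \emph{indecomposable} if it cannot be written as $t=\beta+\gamma$ with $\beta,\gamma\in\OK$ and $\beta\gamma\succ0$.
\end{defn}

The condition $\beta\gamma\succ0$ says that both summands have the signature of $t$. For $t\succ0$, we therefore recover the usual notion: $t$ is not a sum of two elements of $\OK^+$. Part (ii) below is modelled on Voronoi's description of relevant vectors by classes modulo $2$ (see \cite{conway-sloane}).

\begin{lemma}\label{lem:indec}
A non-zero $t\in\OK$ is indecomposable in each of the following cases:
\begin{enumerate}
\item $t$ divides an indecomposable;
\item $t$ minimizes $x\mapsto\ell(x^2)$ on $t+2\OK$ for some positive functional $\ell$;
\item $\nu(t)<\sqrt5$ and $t\notin2\OK$, for instance if $t$ is a unit.
\end{enumerate}
\end{lemma}
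\begin{proof}
Suppose that $t=\beta+\gamma$ with $\beta\gamma\succ0$. Every non-zero multiple of $t$ then decomposes too, which proves (i). The other parts follow from
\[
t^2=(\beta-\gamma)^2+4\beta\gamma.
\]
Indeed, $\beta-\gamma$ lies in $t+2\OK$ and has $\ell((\beta-\gamma)^2)<\ell(t^2)$. And if $t\notin2\OK$, then $\beta\neq\gamma$, so $\nu(t)^2\geq1+4$.
\end{proof}

\subsection{Small values of \texorpdfstring{$\eta^2-\eta+1$}{a quadratic polynomial}}

Throughout the article, $C:=\Q(\cos\frac{2\pi}7)$ denotes the cyclic cubic field of discriminant $49$. The only prime that ramifies in it is $7$. The next lemma is proved by the method of auxiliary functions, as used for example by Smyth \cite{smyth}.

\begin{lemma}\label{lem:small}
Let $\eta\neq0,1$ be a totally real algebraic integer and let $s:=\eta^2-\eta+1$. If $\nu(s)\leq2$, then either $\eta\in\Q(\sqrt5)$, or $\eta\in C$ and $s$ generates the prime ideal of $\OO_C$ above $7$.
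\end{lemma}
\begin{proof}
Put $r:=\eta^2-\eta\neq0$ and
\[
q:=s^3-7r^2=r^3-4r^2+3r+1=(\eta^3-2\eta^2-\eta+1)(\eta^3-\eta^2-2\eta+1).
\]
Both cubic factors are irreducible of discriminant $49$. So if $q=0$, then $\eta\in C$, the element $r$ is a unit and $s^3=7r^2$, which is the second alternative.

Now let $q\neq0$. Since $4q+r^2=\bigl((2\eta-1)(r-2)\bigr)^2$, every conjugate $X$ of $q/r^2$ satisfies $X\geq-\frac14$. In this range we have
\begin{equation}\label{eq:aux}
7+X\geq8|X|^{1/8},\qquad\text{with equality only for $X=1$.}
\end{equation}
For $X\geq0$ this is the AM--GM inequality. For $-\frac14\leq X<0$ it follows from $\frac{27}4>8\cdot4^{-1/8}$, that is, from $2\cdot27^4>32^4$. Taking the geometric mean of \eqref{eq:aux} over all conjugates, we get
\[
8\geq\nu(s)^3=\nu(r)^2\,\nu(7+q/r^2)\geq8\,\nu(r)^{7/4}\nu(q)^{1/8}\geq8.
\]
Hence equality holds in \eqref{eq:aux}, so $0=q-r^2=(r-1)(r^2-4r-1)$. Then $(2\eta-1)^2=4r+1$ equals $5$ or $(2\pm\sqrt5)^2$, and $\eta\in\Q(\sqrt5)$.
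\end{proof}

\section{Indecomposables coming from the base field}\label{sec:descent}

In this section, we translate the existence of a universal diagonal form into a property of the extension alone. The extension need not be Galois here.

\begin{defn}
Let us call $K/F$ a \emph{Siegel extension} if $K$ has units of all signatures and every indecomposable of $K$ lies in the group $F^\times U_K$.
\end{defn}

If an integer is written as $a\theta$ with $a\in F^\times$ and $\theta\in U_K$, then necessarily $a\in\OF$. Note also that if $K/F$ is a Siegel extension and $F\subseteq E\subseteq K$, then $K/E$ is a Siegel extension and $E$ has units of all signatures.

\begin{prop}\label{prp:descent}
Suppose that $F$ has units of all signatures and that a diagonal form with coefficients in $\OF$ is universal over $K\supseteq F$. Then $K/F$ is a Siegel extension.
\end{prop}
\begin{proof}
A representation of a totally positive indecomposable $t$ has only one non-zero term, so
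\begin{equation}\label{eq:single}
t=ax^2\qquad\text{with } a\in\OF^+,\ x\in\OK.
\end{equation}
If $t$ is a totally positive unit, then $a$ is a totally positive unit of $F$, hence a square. So $t$ is a square, and $K$ has units of all signatures.

We show by induction on $|\Nm_{K/\Q}(t)|$ that every indecomposable $t$ lies in $F^\times U_K$. After multiplying by a unit, we may assume that $t\succ0$, so \eqref{eq:single} holds. If $x$ is a unit, we are done. Otherwise $x$ has a smaller absolute norm than $t$, and it is indecomposable by Lemma~\ref{lem:indec}(i). Hence $x$ lies in $F^\times U_K$, and so does $t$.
\end{proof}

\begin{prop}\label{prp:dyadic}
In a Siegel extension $K/F$, every prime $\mathfrak p$ of $F$ above $2$ remains prime in $K$.
\end{prop}
\begin{proof}
Otherwise some $c\in\OK$ is neither zero nor invertible modulo $\mathfrak p\OK$. Choose $t\in c+2\OK$ with minimal $\tr(t^2)$. By Lemma~\ref{lem:indec}(ii), we have $t=a\theta$ with $a\in\OF$ and $\theta\in U_K$. But $a$ is zero or invertible modulo $\mathfrak p$, while $t\equiv c\pmod{\mathfrak p\OK}$. This is a contradiction.
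\end{proof}

\section{Minimal vectors of a twisted trace}\label{sec:twisted}

We now examine what an automorphism of a Siegel extension can look like. It is enough to consider automorphisms of prime order.

\begin{convention}
Up to and including Proposition~\ref{prp:cyclic}, let $K/F$ be a Siegel extension that is cyclic of prime degree $p$, and let $\sigma$ generate $\Gal(K/F)$.
\end{convention}

\subsection{Twisting the Galois action}

Given a totally positive unit $\xi$ with $\Nm_{K/F}(\xi)=1$, let us put
\[
\tau(\alpha):=\xi\,\sigma(\alpha).
\]
This is an $F$-linear map that preserves $\OK^+$ and satisfies $\tau^p=\mathrm{id}$.

\begin{lemma}\label{lem:twist}
The unit $\xi$ can be chosen so that:
\begin{enumerate}
\item no element of $F^\times U_K$ is fixed by $\tau$;
\item if $p=2$ and $\beta\neq0$ is fixed by $\tau$, then $\Nm_{K/F}(\beta)$ is not a square in $F$.
\end{enumerate}
\end{lemma}
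\begin{proof}
Part (i) says that $\xi$ is not of the form $\theta/\sigma(\theta)$ with $\theta\in U_K$.

Let $p$ be odd. Hilbert's Theorem 92 \cite{hilbert} states that every cyclic extension of odd prime degree has a unit $\omega$ of relative norm $1$ that is not of this form. In other words, $\omega$ has a non-trivial class in $H^1(\Gal(K/F),U_K)$. This group is killed by $p$, so we may take $\xi:=\omega^2$.

Let $p=2$. Choose a unit of $K$ that is negative in exactly one embedding above each embedding of $F$. Its relative norm is totally negative, hence equal to $-u^2$ for some $u\in U_F$. Dividing the unit by $u$, we obtain $\omega\in U_K$ with $\omega\sigma(\omega)=-1$, and we put $\xi:=\omega^2$. If $\tau(\beta)=\beta\neq0$, then $\sigma(\beta)=\beta/\omega^2$. It follows that
\[
\Nm_{K/F}(\beta)=(\beta/\omega)^2\qquad\text{and}\qquad\sigma(\beta/\omega)=-\beta/\omega,
\]
which proves (ii). If $\beta$ were a unit, its relative norm would be a totally positive unit of $F$ that is not a square. There are none, so (i) holds as well.
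\end{proof}

We fix such a $\xi$ from now on.

\subsection{The twisted trace}

\begin{lemma}\label{lem:trace}
There is an $\alpha_0\in\OK^+$ such that, with $\kappa:=\sum_{i=0}^{p-1}\tau^i(\alpha_0)$, the $F$-linear map
\[
T\colon K\to F,\qquad T(\alpha):=\Tr_{K/F}(\alpha/\kappa)
\]
has the following properties:
\begin{enumerate}
\item $T\circ\tau=T$ and $T(\alpha_0)=1$;
\item $T(\alpha)\succ0$ and $\nu(T(\alpha))\geq1$ for every $\alpha\in\OK^+$;
\item $\nu(T(\alpha))\geq\nu(\alpha)$ for every indecomposable $\alpha\in\OK^+$.
\end{enumerate}
\end{lemma}
\begin{proof}
The element $\kappa_0:=\sum_i\tau^i(1)$ is totally positive and fixed by $\tau$. Hence $\sigma(\alpha/\kappa_0)=\tau(\alpha)/\kappa_0$ for all $\alpha$, and
\[
T_0(\alpha):=\Tr_{K/F}(\alpha/\kappa_0)=\kappa_0^{-1}\sum_{i=0}^{p-1}\tau^i(\alpha)
\]
is $\tau$-invariant. The values of $T_0$ on $\OK^+$ are totally positive and lie in a fixed fractional ideal of $F$, so $\nu(T_0(\alpha))$ attains its minimum on $\OK^+$ at some $\alpha_0$. For this choice, $\kappa=\kappa_0T_0(\alpha_0)$ and $T=T_0/T_0(\alpha_0)$, which gives (i) and (ii).

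For (iii), write $\alpha=a\theta$ with $a\in\OF$ and $\theta\in U_K$. Since $F$ has units of all signatures, we can arrange that $a\succ0$, and then $\theta\in\OK^+$. By (ii),
\[
\nu(T(\alpha))=\nu(a)\,\nu(T(\theta))\geq\nu(a)=\nu(\alpha).\qedhere
\]
\end{proof}

Let $\ell:=\tr\circ\,T$. This is a positive functional on $K$, and
\begin{equation}\label{eq:chain}
\ell(\alpha)\geq\nu(T(\alpha))\geq1\qquad\text{for all }\alpha\in\OK^+.
\end{equation}
We will study its finite set of minimal vectors
\[
\Phi:=\{\alpha\in\OK^+\mid\ell(\alpha)=1\}.
\]

\begin{lemma}\label{lem:minimal}
Every $\alpha\in\Phi$ is the square of a unit and has $T(\alpha)=1$. The set $\Phi$ contains the $p$ distinct elements $\tau^i(\alpha_0)$, and each of its points is a vertex of its convex hull in $K\otimes_\Q\R$.
\end{lemma}
\begin{proof}
For $\alpha\in\Phi$, equality holds throughout \eqref{eq:chain}. Thus $\tr(T(\alpha))=\nu(T(\alpha))=1$, which forces $T(\alpha)=1$. By \eqref{eq:chain} again, $\alpha$ is indecomposable, so Lemma~\ref{lem:trace}(iii) gives $\nu(\alpha)\leq1$. Hence $\alpha$ is a totally positive unit, and so a square.

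The orbit of $\alpha_0$ lies in $\Phi$ by Lemma~\ref{lem:trace}(i). In particular, $\alpha_0$ is a unit, so the orbit has $p$ elements by Lemma~\ref{lem:twist}(i). Lastly, the function $\sum_i\log\sigma_i(\alpha)$ is strictly concave on the positive cone and vanishes on $\Phi$. Therefore no point of $\Phi$ is a convex combination of the others.
\end{proof}

\subsection{Edges between minimal vectors}

\begin{lemma}\label{lem:edge}
Let $\alpha_1,\alpha_2$ be the endpoints of an edge of the convex hull of $\Phi$. Then $\alpha_2/\alpha_1\notin F$, and one of the following holds:
\begin{enumerate}
\item $\alpha_2/\alpha_1\in\Q(\sqrt5)$;
\item $\alpha_2/\alpha_1\in C$, and the prime ideal of $\OO_C$ above $7$ has a generator in $F^\times U_K$.
\end{enumerate}
\end{lemma}
\begin{proof}
Since $T$ is $F$-linear and $T(\alpha_1)=T(\alpha_2)=1$, a ratio $\alpha_2/\alpha_1\in F$ would have to be $1$.

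By Lemma~\ref{lem:minimal}, there is a unit $t$ with $t^2=\alpha_1\alpha_2$. Take a linear function on $K\otimes_\Q\R$ whose minimum on the convex hull is attained exactly along our edge. A small generic perturbation $f$ of it satisfies $f(t)\neq0$ and, after possibly exchanging the two endpoints,
\begin{equation}\label{eq:order}
f(\alpha_1)<f(\alpha_2)<f(\beta)\qquad\text{for all }\beta\in\Phi\setminus\{\alpha_1,\alpha_2\}.
\end{equation}
Choose the sign of $t$ so that either $\ell(t)>0$, or $\ell(t)=0$ and $f(t)>0$. Put $\eta:=t/\alpha_1$, a unit with $\eta^2=\alpha_2/\alpha_1\neq1$, and let $s:=\eta^2-\eta+1$. Then
\[
\alpha:=\alpha_1+\alpha_2-t=\alpha_1s
\]
lies in $\OK^+$ and has $\ell(\alpha)=2-\ell(t)\leq2$.

Suppose first that $\alpha=\beta+\beta'$ with $\beta,\beta'\in\OK^+$. By \eqref{eq:chain}, this requires $\ell(t)=0$ and $\beta,\beta'\in\Phi$. Hence $f(t)>0$, so $f(\beta)+f(\beta')<f(\alpha_1)+f(\alpha_2)$. In view of \eqref{eq:order}, this leaves only $\beta=\beta'=\alpha_1$. Then $s=2$, so $\eta^2-\eta-1=0$ and (i) holds.

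Otherwise $\alpha$ is indecomposable. Then $s\in F^\times U_K$, and Lemma~\ref{lem:trace}(iii) with \eqref{eq:chain} yields
\[
\nu(s)=\nu(\alpha)\leq\nu(T(\alpha))\leq\ell(\alpha)\leq2.
\]
We conclude by Lemma~\ref{lem:small}.
\end{proof}

\begin{prop}\label{prp:cyclic}
We have $p=2$ and $K=F(\sqrt5)$.
\end{prop}
\begin{proof}
The set $\Phi$ has at least two points, so its convex hull has an edge. As the degree $p$ is prime, the ratio of the endpoints of any edge generates $K$ over $F$. We are therefore done if some edge satisfies Lemma~\ref{lem:edge}(i).

Suppose that all edges satisfy (ii). Then $K=FC$, we have $p=3$, and $\sigma$ restricts to a generator of $\Gal(C/\Q)$. The edge graph of a convex polytope is connected, so $\Phi\subseteq\alpha_0C$. In particular,
\[
\kappa=\alpha_0+\tau(\alpha_0)+\tau^2(\alpha_0)=\alpha_0c\qquad\text{for some }c\in C^\times.
\]
Both $\alpha_0$ and $\sigma(\kappa)/\kappa=\xi^{-1}$ are units, so the fractional ideal $c\OO_C$ is invariant under $\Gal(C/\Q)$. Since only $7$ ramifies in $C$, such an ideal is a rational multiple of a power of the prime above $7$. By (ii), it follows that $c\in F^\times U_K$, and hence $\kappa\in F^\times U_K$. But $\kappa$ is fixed by $\tau$, contrary to Lemma~\ref{lem:twist}(i).
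\end{proof}

\begin{cor}\label{cor:automorphisms}
An arbitrary Siegel extension $K/F$ has at most one non-trivial automorphism. If there is one, then $\sqrt5\in K$ and this automorphism sends $\sqrt5$ to $-\sqrt5$.
\end{cor}
\begin{proof}
Given an automorphism of prime order with fixed field $E$, we apply Proposition~\ref{prp:cyclic} to the Siegel extension $K/E$. We see that $\sqrt5\in K$ and that the automorphism moves it. The stabilizer of $\sqrt5$ thus has no element of prime order, so it is trivial.
\end{proof}

\section{Adjoining a square root of five}\label{sec:five}

It remains to decide when $F(\sqrt5)/F$ can be a Siegel extension. When $5$ is unramified in $F$, the lattice $\OK$ splits into two orthogonal copies of $\OF$, and this will supply more indecomposables than the base field can account for.

\begin{convention}
Up to and including Proposition~\ref{prp:five}, let $\sqrt5\notin F$ and let $K=F(\sqrt5)$ be a Siegel extension of $F$. We write $\phi:=\frac{1+\sqrt5}2$.
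\end{convention}

\subsection{Ramification at five}

\begin{lemma}\label{lem:ramified}
If $g\in\OF$ and $g^2\mid5$, then $g$ is a unit.
\end{lemma}
\begin{proof}
Otherwise the integer $\sqrt5/g$ is indecomposable by Lemma~\ref{lem:indec}(iii), so $\sqrt5=a\theta$ with $a\in F^\times$ and $\theta\in U_K$. Then $\theta^2=5/a^2$ is a totally positive unit of $F$, hence a square in $F$. This contradicts $\sqrt5\notin F$.
\end{proof}

\subsection{Ties between shortest vectors}

Given a positive functional $\ell$ on $F$, let us say that $x\in\OF$ is \emph{$\ell$-shortest} if it minimizes $z\mapsto\ell(z^2)$ on $x+2\OF$.

\begin{lemma}\label{lem:tie}
If $F\neq\Q$, then there are a positive functional $\ell$ on $F$ and non-zero $x,y\in\OF$ with $x+y\equiv1\pmod{2\OF}$ such that $x$, $y$, $x+y$ and $x-y$ are all $\ell$-shortest.
\end{lemma}
\begin{proof}
Choose a unit $\epsilon\neq\pm1$ with $\epsilon\equiv1\pmod{2\OF}$, and for $0\leq h\leq1$ put
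\[
\ell_h(\alpha):=(1-h)\tr(\alpha)+h\tr(\alpha/\epsilon^2).
\]
In the class $1+2\OF$, the $\ell_0$-shortest elements are $\pm1$ and the $\ell_1$-shortest elements are $\pm\epsilon$. Only finitely many pairs $\pm z$ in this class are $\ell_h$-shortest for some $h$, and each of them is so on a closed set of parameters $h$. These sets cover the connected interval $[0,1]$, so two of them meet. We obtain $\ell=\ell_h$ and $\ell$-shortest elements $u,v\in1+2\OF$ with $u\neq\pm v$.

Put $x:=\frac{u+v}2$ and $y:=\frac{u-v}2$. If some $x'\in x+2\OF$ had $\ell(x'^2)<\ell(x^2)$, then the elements $x'\pm y$ of $1+2\OF$ would satisfy
\[
\ell\bigl((x'+y)^2\bigr)+\ell\bigl((x'-y)^2\bigr)=2\ell(x'^2)+2\ell(y^2)<\ell(u^2)+\ell(v^2),
\]
which is impossible. So $x$ is $\ell$-shortest, and the same argument applies to $y$.
\end{proof}

\begin{prop}\label{prp:five}
If $5$ is unramified in $F$, then $F=\Q$.
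\end{prop}
\begin{proof}
The discriminants of $F$ and $\Q(\sqrt5)$ are coprime, so $\OK=\OF\oplus\OF\phi$. The map $T(\alpha):=\Tr_{K/F}\bigl(\alpha/(1+\phi^2)\bigr)$ has $T(1)=T(\phi^2)=1$ and $T(\phi)=0$, whence
\[
T\bigl((z+w\phi)^2\bigr)=z^2+w^2\qquad\text{for }z,w\in F.
\]
For a positive functional $\ell$ on $F$, the functional $\ell\circ T$ on $K$ is positive too. So if $z$ and $w$ are non-zero and $\ell$-shortest, then $z+w\phi$ is indecomposable by Lemma~\ref{lem:indec}(ii), and $z+w\phi=a\theta$ with $a\in\OF$ and $\theta\in U_K$. The two coordinates of the unit $\theta$ are coprime. Consequently
\begin{equation}\label{eq:content}
z\OF+w\OF=a\OF\qquad\text{and}\qquad z^2+zw-w^2=\Nm_{K/F}(z+w\phi)\in a^2U_F.
\end{equation}

Suppose that $F\neq\Q$. Take $\ell$, $x$, $y$ from Lemma~\ref{lem:tie}, and let $u:=x+y$, $v:=x-y$. The ideal $u\OF+v\OF$ contains $2x$ and $2y$ and is coprime to $2$, so it equals $x\OF+y\OF$. We may therefore apply \eqref{eq:content} to the four pairs $(x,\pm y)$ and $(u,\pm v)$ with the same $a$. In terms of the integers
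\[
m:=\frac{x^2-y^2}{a^2},\qquad n:=\frac{xy}{a^2}\neq0,
\]
it says that $m\pm n$ and $4n\pm m$ are units. So $m^2-16n^2$ is a unit, and it is totally positive by Lemma~\ref{lem:reciprocity}. But then the unit
\[
m^2-n^2=(m^2-16n^2)+15n^2
\]
is a sum of two totally positive integers, which contradicts Lemma~\ref{lem:indec}(iii).
\end{proof}

\begin{example}
Let $F=\Q(\sqrt2)$, $\epsilon=3+2\sqrt2$ and $\ell(\alpha)=\tr(\alpha/\epsilon)$. The $\Z$-basis $1+\sqrt2$, $2+\sqrt2$ of $\OF$ is orthogonal for $z\mapsto\ell(z^2)$. Hence the sum $\epsilon$ and the difference $1$ of these two vectors are both $\ell$-shortest, and $1+\epsilon\phi$ is indecomposable in $K=\Q(\sqrt2,\sqrt5)$. Its norm is $-31$, so it does not lie in $F^\times U_K$.
\end{example}

We can now put the pieces together.

\begin{thm}\label{thm:lifting}
Let $F$ have units of all signatures, let $K/F$ be a non-trivial Galois extension, and suppose that a diagonal form with coefficients in $\OF$ is universal over $K$. Then $K=F(\sqrt5)$. If in addition every prime $\mathfrak p$ of $F$ with $\mathfrak p^2\mid5$ is principal, then $F=\Q$.
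\end{thm}
\begin{proof}
By Proposition~\ref{prp:descent}, $K/F$ is a Siegel extension, so Corollary~\ref{cor:automorphisms} gives $K=F(\sqrt5)$. Under the additional assumption, Lemma~\ref{lem:ramified} shows that $5$ is unramified in $F$, and Proposition~\ref{prp:five} applies.
\end{proof}

\section{An application to universality criterion sets}\label{sec:criterion}

To show that $\OF^+$ is not a criterion set, we need just one form that represents it and fails to be universal over $K$. This freedom allows us to dispense with the assumption at $5$, and it also removes the exception $\Q(\sqrt5)/\Q$.

\begin{lemma}\label{lem:one-unit}
A field $E$ with units of all signatures has a universal diagonal form in which exactly one coefficient is a unit.
\end{lemma}
\begin{proof}
Let $Q$ be any universal diagonal form over $E$, and let $R\subset\OO_E^+$ be a set of representatives of $\OO_E/2\OO_E$. By Dirichlet's unit theorem, every $\alpha\in\OO_E^+$ of sufficiently large norm can be multiplied by the square of a unit so that $\alpha-3\rho\succ0$ for all $\rho\in R$. Taking $\rho\equiv\alpha\pmod{2\OO_E}$, we get $\alpha=2\beta+3\rho$ with $\beta\in\OO_E^+$, so $\alpha$ is represented by $2Q\perp3Q$.

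The elements of $\OO_E^+$ of bounded norm fall into finitely many classes modulo $U_E^2$, and the units among them form the class of $1$. If $a_1,\dots,a_k$ represent the other classes, then $\langle1,a_1,\dots,a_k\rangle\perp2Q\perp3Q$ is the desired form.
\end{proof}

\begin{thm}\label{thm:criterion}
Let $F$ have units of all signatures and let $K\supsetneq F$. Suppose that $K/F$ has a non-trivial automorphism, or that some prime of $F$ above $2$ does not remain prime in $K$. Then some totally positive definite diagonal form over $\OK$ represents all of $\OF^+$ without being universal. In particular, $\OF^+$ is not a universality criterion set for $K$.
\end{thm}
\begin{proof}
Suppose that there is no such form. A universal diagonal form over $F$ is then universal over $K$, so $K/F$ is a Siegel extension by Proposition~\ref{prp:descent}. By Proposition~\ref{prp:dyadic}, we are in the case where $K/F$ has a non-trivial automorphism. This automorphism has order $2$ by Corollary~\ref{cor:automorphisms}. Let $E$ be its fixed field.

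We apply Section~\ref{sec:twisted} to the quadratic Siegel extension $K/E$ and keep the notation $\tau$, $\kappa$, $\ell$, $\Phi$ from there. The element $\kappa=\alpha_0+\tau(\alpha_0)\in\OK^+$ is fixed by $\tau$ and has $\ell(\kappa)=2$. The form over $E$ from Lemma~\ref{lem:one-unit} represents $\OO_E^+\supseteq\OF^+$, so by our supposition it represents $\kappa$ over $K$, say
\[
\kappa=\sum_i a_ix_i^2\qquad\text{with } a_i\in\OO_E^+,\ x_i\in\OK.
\]
By \eqref{eq:chain}, at most two terms are non-zero. If there is only one, then $\Nm_{K/E}(\kappa)$ is a square in $E$, contrary to Lemma~\ref{lem:twist}(ii). If there are two, then both lie in $\Phi$, so they are units by Lemma~\ref{lem:minimal}. Then two of the coefficients $a_i$ are units, which contradicts the choice of the form.
\end{proof}

Let us end by pointing out where the hypotheses enter. The units of all signatures drive the descent in Proposition~\ref{prp:descent}, and they make any two minimal vectors differ by a square. The automorphism serves to produce two minimal vectors with the same value of $T$. Varying the weights of a trace yields two vectors whose values have the same norm, but equality of the values themselves amounts to $[F:\Q]$ conditions, and we do not know how to meet them without a symmetry. Whether a non-trivial Siegel extension other than $\Q(\sqrt5)/\Q$ exists therefore remains open.

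\end{document}
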